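\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Stb}{\overline{\mathrm{St}}}
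\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\uo}{\underline{\omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rk}

\title[Level-raising in every characteristic]{Level-raising congruences in every characteristic and at several primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lang, Pollack and Wake described the modular forms with $\Gamma_0(p^2)$-level at $p$ and a given mod-$\ell$ Galois representation as a module over the ring that parameterizes their inertial types, provided that $\ell\ge5$, or that $\ell=3$ and the level is rigid. We determine this module for every prime $\ell\ne p$, without rigidity and including cuspforms of weight two, and we extend the structure theorem to any finite set of primes in place of $p$. The answer is a sum of standard modules together with an explicit correction term, which appears only for Eisenstein and certain dihedral representations. As an application, we compute Eisenstein Hecke algebras of level $p^2$ at $\ell=2$ and $\ell=3$. We also prove a structure theorem for definite forms of $\GL_n$.
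\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $\ell$ and a semisimple mod-$\ell$ Galois representation $\rhobar$ that comes from a modular form. For irreducible $\rhobar$, the level-raising theorems of Ribet \cite{Ribet} and Diamond--Taylor \cite{DT} describe the ramification that an eigenform lifting $\rhobar$ can have at a prime $p\neq\ell$. A finer problem is to count the lifts of each inertial type and to describe the congruences among them. Lang, Pollack and Wake \cite{LPW} recently solved this problem for $\Gamma_0(p^2)$-level at $p$ and $\ell\ge5$. They showed that the space of lifts, as a module over a ring of inertial types, is determined by the ranks of two spaces of lower level. Their theorem allows $\rhobar$ to be reducible, and it is the main input to the modularity theorems of \cite{LMP}.

The proof in \cite{LPW} combines the projectivity of forms of full level $p$ over $\PGL_2(\F_p)$ with a computation of blocks of cyclic defect. Both ingredients break down for $\ell=2$. The first can also fail for $\ell=3$ when the level is not rigid, and it fails for Eisenstein cuspforms of weight two, for which \cite[Theorem 7.6]{LPW} gives exact sequences. In this paper we determine the module in all of these cases. We also raise the level at several primes at once, and we extend the theorem to $\GL_n$.

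\subsection{Raising the level at several primes}\label{ss:several}
Let $F/\Q_\ell$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. For a prime $p\ne\ell$, let $T\cong\F_p^\times$ and $T'\cong\F_{p^2}^\times/\F_p^\times$ be the two maximal tori of $\PGL_2(\F_p)$. Let $T_\ell$ and $T'_\ell$ be their $\ell$-Sylow subgroups, and let $\Delta$ be the larger of these. Put
\[
A_p=\cO[T_\ell],\qquad A'_p=\cO[T'_\ell],\qquad
R_p=\cO[x]\Big/\prod_{\{\zeta,\zeta^{-1}\},\ \zeta^{|\Delta|}=1}(x-\zeta-\zeta^{-1}).
\]
The two group rings are $R_p$-algebras by $x\mapsto t+t^{-1}$, where $t$ is a generator. We write $\cO[\Delta]^\pm$ for the eigenspaces of inversion. Then $R_p=\cO[\Delta]^+$ if $\ell$ is odd, while $R_p$ is a proper subring of $\cO[\Delta]^+$ if $\ell=2$.

Let $\Gamma$ be $\Gamma_0(N)$ or $\Gamma_1(N)$ with $\ell\nmid N$, and let $Q>1$ be squarefree and prime to $N\ell$. For $d\mid Q$, define
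\[
R_Q=\bigotimes_{p\mid Q}R_p,\qquad E_d=\bigotimes_{p\mid d}R_p\otimes\bigotimes_{p\mid Q/d}A_p .
\]
Let $k\ge2$, let $\cM$ stand for either $M_k$ or $S_k$, and write $\cM(m)=\cM(\Gamma\cap\Gamma_0(m),\cO)$. Let $\m'$ be the maximal ideal attached to $\rhobar$ in the algebra of Hecke operators $T_q$, $\langle q\rangle$ for $q\nmid NQ\ell$. We denote by $\cM(Q^2)_\m$ the common kernel of the $U_p$, for $p\mid Q$, on $\cM(Q^2)_{\m'}$. This is an $R_Q$-module: the element $x\in R_p$ multiplies an eigenform $f$ by the trace of $\rho_f$ on a fixed generator of tame inertia at $p$. Define integers $r_d$, for $d\mid Q$, by
\begin{equation}\label{eq:rd}
\rank\cM(d)_{\m'}=\sum_{d'\mid d}\sigma_0(d/d')\,r_{d'},
\end{equation}
where $\sigma_0$ counts divisors. Thus $r_d$ is the rank of the $d$-new part of $\cM(d)_{\m'}$, apart from a contribution of the weight-two Eisenstein series with trivial characters.

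We state our results in the group generated by the classes $[Y]$ of $R_Q$-lattices, with relations $[Y\oplus Y']=[Y]+[Y']$. By the Krull--Schmidt theorem, $[Y]$ determines $Y$ up to isomorphism. Let $\omega$ be the mod-$\ell$ cyclotomic character, and let $e$ be the number of elliptic points of $\Gamma$ of order $\ell$. In particular, $e=0$ if $\ell\ge5$.

\begin{theorem}\label{thm:main}
Let $\ell$ be any prime, and suppose that $\rhobar$ is unipotent on inertia at every $p\mid Q$. Then
\[
[\cM(Q^2)_\m]=\sum_{d\mid Q}r_d[E_d]+c,
\]
where the correction term $c$ is as follows.
\begin{enumerate}
\item If $\rhobar\not\cong1\oplus\omega$, then $c=0$, and $\cM(Q^2)_\m\cong\bigoplus_{d\mid Q}E_d^{r_d}$.
\item If $e=0$ and $\cM\ne S_2$, then $c=0$.
\item If $e=0$, $\cM=S_2$ and $\rhobar\cong1\oplus\omega$, then
\[
c=\Big[\ker\Big(\bigoplus_{p\mid Q}E_p^2\to E_1\Big)\Big]+[E_1]-2\sum_{p\mid Q}[E_p]-\sum_{d\mid Q}\mu(d)[E_d],
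\]
where $E_p^2\to E_1$ is given by $1,t\in A_p$. For $Q=p$ this reads $c=[A'_p]-[R_p]$.
\item If $e>0$ and $\rhobar\cong1\oplus\omega$, then $c$ is the class \eqref{eq:c} attached to the principal part of the explicit lattice of Proposition~\ref{prop:stable}. Given $\ell$ and $Q$, it depends only on $e$, on $k$ modulo $12$, and on whether $\cM=S_2$.
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item In parts (1) and (2), the proof applies to every further localization by $T_\ell$ and by the $U_q$ for $q\mid N$. Hence part (2) for $Q=p$ contains \cite[Theorem 1.2]{LPW}.
\item Taking ranks gives a closed formula, in all four cases, for the number of cuspidal lifts with prescribed types of conductor $p^2$ (Corollary~\ref{cor:count}).
\item As in \cite{LPW}, we consider only weights $k\ge2$, levels prime to $\ell$, and depth zero at the primes dividing $Q$.
\end{enumerate}
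\end{remarks}

\subsection{The primes $2$ and $3$}\label{ss:small}
Suppose that $e>0$. Then $\ell\le3$, $\Gamma=\Gamma_0(N)$, and $k$ is even. Let $K=\Q(\sqrt{-1})$ if $\ell=2$ and $K=\Q(\sqrt{-3})$ if $\ell=3$, and let $\chi_K$ be its quadratic character. We have $e=\prod_{q\mid N}(1+\chi_K(q))$, so $e$ is even unless $N=1$.

For $Q=p$ we compute the correction term in closed form. Drop the subscript $p$, and put $\epsilon=\chi_K(p)$. Then $\Delta=T_\ell$ if $\epsilon=1$ and $\Delta=T'_\ell$ if $\epsilon=-1$. Let $C\subset\Delta$ be the subgroup of order $\ell$, let $\Lambda=\cO[\Delta/C]$, and let $\bar R$ be the image of $R$ in $\Lambda$. Put
\[
J=\ker(R\to\bar R),\qquad J'=\Ann_R(\Lambda^-),\qquad \Lambda'=\ker(R^2\xrightarrow{(1,t)}\Lambda).
\]
If $\epsilon=1$, let $A^\flat\subset A$ be the preimage of $\Lambda^+$.

\begin{theorem}\label{thm:table}
Let $Q=p$, $e>0$ and $\rhobar\cong1\oplus\omega$. If $\ell=3$ and $k\equiv4\pmod6$, then $c=0$. Otherwise, for $e\le2$, the term $c$ is given by the following table, in which the rows labeled by $k$ apply when $\cM\ne S_2$.
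\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c}
e& &\epsilon=1&\epsilon=-1\\ \hline
1&k\equiv0\bmod12&[\Lambda^-]-[A]+[R]&[J']-[A]\\
1&k\equiv2\bmod12&[A^\flat]-[R]&[\Lambda/\Lambda^-]-[R]\\
1&\text{other }k\equiv0\bmod2\ell&[\bar R]-[R]&[J]\\
1&\text{other }k\equiv2\bmod2\ell&[J]&[\bar R]-[R]\\
1&\cM=S_2&[J']-[R]&[\Lambda^-]\\ \hline
2&k\equiv0\bmod2\ell&[\Lambda]-[A]&[\Lambda']-[A]\\
2&k\equiv2\bmod2\ell&2[J]&2[\bar R]-2[R]\\
2&\cM=S_2&[\Lambda']-[R]&[\Lambda]-[R]
\end{array}
\]
For $e>2$, one adds to the entry with $e=2$ a further $e/2-1$ copies of the entry with $e=2$ for $M_k$.
\end{theorem}

The freeness theorem of \cite{LPW} in the vexing and ramified principal series cases acquires a similar correction.

\begin{theorem}\label{thm:ramified}
Let $\ell$ be any prime and $Q=p$. Suppose that $\rhobar|_{I_p}\cong\xi_p\oplus\xi_p^{-1}$, where $\xi_p$ is a character of $T$ or of $T'$ with $\xi_p^2\ne1$, and now let $\Delta$ be the $\ell$-Sylow subgroup of that torus. Then $\cM(p^2)_\m$ is a free $\cO[\Delta]$-module, unless $e>0$, $k\equiv0$ or $2\pmod{2\ell}$, and $\rhobar$ is induced from a ring class character of $K$ of conductor $p$. In that case it is the sum of a free module and $Y^e$, where
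\[
Y=\begin{cases}\Lambda&\text{if }(\epsilon,k\bmod2\ell)=(1,0)\text{ or }(-1,2),\\
\ker(\cO[\Delta]\to\Lambda)&\text{otherwise.}\end{cases}
\]
\end{theorem}

\subsection{Eisenstein Hecke algebras}
For $\ell\ge5$ and $p\equiv-1\pmod\ell$, Lang and Wake \cite{LW} proved that the Eisenstein Hecke algebra of weight two and level $p^2$ is $\cO[\Delta]^+$. We obtain the counterparts of this theorem and of \cite[Theorem 1.4]{LPW} at the two remaining primes.

\begin{theorem}\label{thm:eis}
Let $\ell\le3$, $N=1$, $Q=p$ and $\rhobar\cong1\oplus\omega$. Let $\T_\m$ be the algebra of all Hecke operators on $M_2(p^2)_\m$.
\begin{enumerate}
\item If $\epsilon=1$, then $S_2(p^2)_\m\oplus R\cong J'\oplus R^g$, where $g=\rank S_2(p)_{\m'}$.
\item If $\epsilon=-1$, then $\T_\m\cong\cO[\Delta/C]^+$ and $S_2(p^2)_\m\cong\cO[\Delta/C]^-$. For $\ell=2$ and $p\equiv7\pmod8$, the ring $\T_\m$ is not Gorenstein.
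\end{enumerate}
\end{theorem}

In part (2), the space of cuspforms is nonzero exactly when $\ell$ divides the numerator of $(p+1)/12$. This number also appears in the rational cuspidal group of $J_0(p^2)$ \cite{Ling}.

\subsection{Higher rank}
Let $\mathbf G$ be a connected reductive group over a number field $L$ that is compact at infinity, such as a definite unitary group. Let $\cS$ be a finite set of finite places $v\nmid\ell$ at which $\mathbf G$ is isomorphic to $\GL_n$. Let $\cK=\cK^\cS\prod_{v\in\cS}\GL_n(\cO_{L_v})$ be a level such that the finite groups $\mathbf G(L)\cap g\cK g^{-1}$ have order prime to $\ell$. Let $M$ be the lattice of algebraic modular forms of a fixed weight, with level $\cK^\cS$ away from $\cS$ and full level $v$ at each $v\in\cS$. Let $\m$ be a maximal ideal of a commutative algebra of Hecke operators away from $\cS$.

The role of $\cM(Q^2)_\m$ is played by the module $W(M_\m)$ of Whittaker vectors for $G=\prod_{v\in\cS}\GL_n(\F_v)$. It is a module over a ring $\cR_G$ whose points are the semisimple tame inertial types at $\cS$. Call a tame inertial type $\tau$, with its monodromy, \emph{minimal} if its semisimple part has order prime to $\ell$. In Section~\ref{sec:GLn} we attach to such a $\tau$ an explicit $\cR_G$-algebra $E_\tau$.

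\begin{theorem}\label{thm:GLn}
Let $\ell$ and $n$ be arbitrary. Suppose that the automorphic representations $\pi$ contributing to $M_\m$ are generic at $\cS$. Then
\[
W(M_\m)\cong\bigoplus_{\tau\text{ minimal}}E_\tau^{r_\tau}
\]
as $\cR_G$-modules. Here $r_\tau$ is the number of these $\pi$ of type $\tau$, each counted with its automorphic multiplicity times the dimension of the $\m$-part of its $\cK^\cS$-invariants away from $\cS$.
\end{theorem}

\subsection{The method and earlier work}
We replace the computation of block algebras by a character argument, which is the one used by Fong--Srinivasan \cite{FS} and Geck--Hiss \cite{GH} to produce basic sets. It expresses every projective module in terms of induced Gelfand--Graev modules. These modules and the rings $E_\tau$ appear in Shotton's work on generic local deformation rings \cite{Sh2}, and the rank formulas that follow from Theorem~\ref{thm:GLn} are a global counterpart of his Breuil--M\'ezard theorem for $\ell\ne p$ \cite{Sh1}.

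Most of the paper concerns the failure of projectivity. That representations induced from $K$ are exceptional was observed by Serre (see \cite[Remark 4.4]{LPW}) and Carayol \cite{Car89}. For $\ell=3$, the $\PSL_2(\F_p)$-module of cuspforms of level $\Gamma(p)$ was studied by Bleher, Chinburg and Kontogeorgis \cite{BCK} and by Bleher and Wood \cite{BW}. We read off the nonprojective part from the formal neighborhoods of the supersingular points. As in \cite{Serre}, this has the advantage of respecting Hecke operators. The correction terms are then Whittaker modules of permutation lattices and of their syzygies.

\subsection{Structure of paper}
Section~\ref{sec:GLn} treats projective modules and proves Theorem~\ref{thm:GLn}. Section~\ref{sec:perm} computes the entries of the table. Sections~\ref{sec:forms} and \ref{sec:hecke} locate the nonprojective part of the space of modular forms and its Hecke support. The remaining theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:count} contains the applications.

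\section{Projective modules for \texorpdfstring{$\GL_n(\F_q)$}{GL(n)}}\label{sec:GLn}
In this section we compute the Whittaker module of an arbitrary projective lattice.

\subsection{Notation}
A lattice is a module that is finite and free over $\cO$. For a lattice $X$ over a finite group, we write $\bar X=X/\varpi X$, and $\Omega X$ denotes the kernel of a surjection onto $X$ from a projective lattice. We write $X\sim Y$ if $X$ and $Y$ become isomorphic after adding projective lattices. A short exact sequence of lattices splits if either end is projective. The category of lattices modulo maps that factor through projectives is triangulated, and $\Omega$ is an autoequivalence of it. Over $\F$, projective modules are injective.

\subsection{Whittaker vectors}
Let $G$ be a product of groups $\GL_n(\F_q)$ and $\PGL_2(\F_p)$ over fields of characteristic different from $\ell$. Its dual $G^*$ is the corresponding product of groups $\GL_n(\F_q)$ and $\SL_2(\F_p)$. Each irreducible $F[G]$-module has a parameter, namely the semisimple class in $G^*$ that labels its Lusztig series \cite{DL}. We call the module \emph{minimal} if its parameter has order prime to $\ell$.

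Let $U$ be the upper unitriangular subgroup, $\psi$ a nondegenerate character of $U$, and $e_\psi\in\cO[U]$ its idempotent. Put
\[
W(X)=e_\psi X,\qquad \cR_G=e_\psi\cO[G]e_\psi .
\]
Then $W$ is an exact functor to $\cR_G$-modules. An irreducible module is \emph{generic} if $W$ does not kill it. Each parameter belongs to exactly one generic $F[G]$-module, on which $W$ is one-dimensional. Thus $\cR_G\otimes F$ is the ring of functions on semisimple classes of $G^*$. We lift eigenvalues to roots of unity in $F$, as for Brauer characters.

\begin{theorem}[Helm--Moss \cite{Helm,HM}, Li--Shotton \cite{LS}]\label{thm:LS}
The ring $\cR_G$ is the $\cO$-algebra of functions generated by the coefficients of the lifted characteristic polynomials of the factors of $G^*$.
\end{theorem}

The main theorem of \cite{LS} gives this for every $\ell$, since type $A$ has no bad primes. It follows that two parameters lie on the same local factor of $\cR_G$ if and only if their prime-to-$\ell$ parts are conjugate. So each local factor carries exactly one minimal generic module.

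\subsection{Types}
A \emph{type} $\tau$ for $\GL_n(\F_q)$ is a multiset of pairs $(\sigma_i,m_i)$, where $\sigma_i$ is an irreducible cuspidal representation of $\GL_{d_i}(\F_q)$ and $\sum d_im_i=n$. Let $L_\tau=\prod\GL_{d_im_i}(\F_q)$. Let $\St_\tau$ be its generic representation whose cuspidal support in the $i$th factor consists of $m_i$ copies of $\sigma_i$. Let $\pi_\tau$ be the parabolic induction of $\St_\tau$. For $\PGL_2(\F_p)$ we keep the types with trivial central character and divide $L_\tau$ by the center, and for general $G$ we take products.

The $\pi_\tau$ form a $\Z$-basis of the virtual characters of $G$ \cite{Z81}. Let $r_\tau(X)$ be the coefficient of $\pi_\tau$ in $X\otimes F$. All constituents of $\pi_\tau$ have the same parameter, and we call $\tau$ minimal if they are minimal.

For minimal $\tau$, let $E_\tau$ be the local factor of $\cR_{L_\tau}$ that carries $\St_\tau$. It is an $\cR_G$-algebra by restriction of functions. Let $P_\tau$ be the parabolic induction of the summand of $\cO[L_\tau]e_\psi$ cut out by $E_\tau$. For every $\cO[G]$-lattice $X$, define
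\begin{equation}\label{eq:c}
c(X)=[W(X)]-\sum_{\tau\text{ minimal}}r_\tau(X)[E_\tau].
\end{equation}

\begin{theorem}\label{thm:projective}
If $X$ is projective, then $[X]=\sum_{\tau\text{ minimal}}r_\tau(X)[P_\tau]$ and $c(X)=0$. Consequently, for arbitrary lattices, $X\sim Y$ implies $c(X)=c(Y)$.
\end{theorem}
\begin{proof}
Parabolic induction preserves projectivity and parameters. So $P_\tau$ is projective, and the minimal part of $P_\tau\otimes F$ is $\pi_\tau$. Hence the character $\chi$ of $[X]-\sum r_\tau(X)[P_\tau]$ is supported on $\ell$-regular elements and has no minimal constituent.

Consider a Deligne--Lusztig character attached to a character $\theta$ of a maximal torus. By the character formula \cite[Theorem 4.2]{DL}, its values on $\ell$-regular elements do not change if $\theta$ is replaced by its prime-to-$\ell$ part. After this replacement all of its constituents are minimal, so it is orthogonal to $\chi$. Deligne--Lusztig characters span the class functions of $G$, and therefore $\chi=0$. A projective lattice is determined by its character, which proves the first assertion.

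Induce from the lower block-triangular parabolic. In Mackey's formula for $U$, only the open Bruhat cell supports $\psi$. Thus the Whittaker module of an induced lattice is naturally that of the inducing lattice, and $W(P_\tau)\cong E_\tau$. This isomorphism is $\cR_G$-linear because induction preserves parameters. Hence $c(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GLn}]
Decomposing over the double cosets of $\mathbf G(L)$ and $\cK$ writes $M$ as a sum of lattices induced from subgroups of $G$ of order prime to $\ell$. So $M$ and its summand $M_\m$ are projective. A generic representation of $\GL_n(L_v)$ is a full parabolic induction of essentially square-integrable representations \cite[Theorem 9.7]{Z80}. If it has depth zero and type $\tau$, its invariants under the first congruence subgroup form the representation $\pi_\tau$ \cite[\S\S5--6]{SZ}. Therefore $r_\tau(M_\m)=r_\tau$, and Theorem~\ref{thm:projective} applies.
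\end{proof}

\section{Computation of correction terms}\label{sec:perm}
In this section $G=\PGL_2(\F_p)$. We compute $c(X)$ for the nonprojective lattices that occur in spaces of modular forms.

\subsection{Preliminaries}\label{ss:prelim}
Let $B=TU$ be the Borel subgroup. Let $G^+=\PSL_2(\F_p)$; it is generated by elements of order $p$, so it has no quotient of order $\ell$. For any $\cO[G]$-module,
\begin{equation}\label{eq:kirillov}
X=X^U\oplus\bigoplus_{a\in T}aW(X).
\end{equation}
In particular, $W(X)=0$ if and only if $G^+$ acts trivially on $X$.

By Theorem~\ref{thm:LS}, the ring $\cR=\cR_G$ is generated by the trace function $x$. For suitable generators $t$ of $T$ and $T'$, it acts by $\theta(t)+\theta(t)^{-1}$ on the generic representation attached to a character $\theta$ of either torus. These $p$ values are the roots of $t^p+t^{-p}-t-t^{-1}$, viewed as a polynomial in $x=t+t^{-1}$. Hence
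\begin{equation}\label{eq:quadratic}
\cR[t]/(t^2-xt+1)=\cO[t]/\big((t^{p-1}-1)(t^{p+1}-1)\big).
\end{equation}
We regard modules for $T$ and $T'$ as $\cR$-modules through $x\mapsto t+t^{-1}$.

The local factors of $\cR$ correspond to the blocks of $G$. The principal block corresponds to the factor $R=R_p$, on which $x\equiv2$. We call the component of a lattice in this block its \emph{principal part}. The two minimal types of the block give $\pi_\tau=1+\St$ and $\pi_\tau=\St$, with $E_\tau=A$ and $E_\tau=R$. We write $P_1$ and $P_p$ for the corresponding projectives.

We call a block \emph{regular} if $x\equiv\zeta+\zeta^{-1}$ on it, where $\zeta\ne\pm1$ has order prime to $\ell$. Its local factor is the group ring of $T_\ell$ or of $T'_\ell$, by $x\mapsto\zeta t+(\zeta t)^{-1}$. A regular block has cyclic defect group and only one simple module, which is generic. So $W$ is an equivalence of categories on such a block.

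Regard $\F$ as the residue field of $R$, and let $I=\Hom_\cR(e_\psi\cO[G],\F)$. By adjunction,
\begin{equation}\label{eq:I}
\Hom_G(X,I)=\Hom_\cR(W(X),\F).
\end{equation}
The dimension of this space is the number of generators of the principal part of $W(X)$.

\begin{lemma}\label{lem:I}
Suppose that $\ell\mid p+1$. Let $\Stb$ be the module of $\F$-valued functions on $\PP^1(\F_p)$ modulo constants, and let $\phi\subset\Stb$ consist of the functions with sum zero. Then $\Stb$ embeds in $I$. It equals $I$ if $\ell$ is odd, and $I/\phi\cong\F[G/G^+]$ if $\ell=2$. Every eigenspace of $T'$ in $I$ has dimension at most one.
\end{lemma}
\begin{proof}
We have $W(I)=W(\Stb)=W(\phi)=\F$. Also $\Stb^{G^+}=0$, because $G^+$ is transitive on $\PP^1(\F_p)$ and $H^1(G^+,\F)=0$. So the map $\Stb\to I$ given by \eqref{eq:I} is injective. Since $\phi^U=0$, equation \eqref{eq:kirillov} shows that $\phi$ is simple and that $I=\phi\oplus I^U$.

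By \eqref{eq:I} for $X=\cO[G/U]$, the $T$-module $I^U$ is dual to $A\otimes_R\F=\F[T_\ell]/(t-1)^2$. This is a line if $\ell$ is odd, and it is the regular representation of $T/T^2=G/G^+$ if $\ell=2$.

Finally, $T'$ is simply transitive on $\PP^1(\F_p)$, so $\Stb$ is a cyclic $T'$-module and its eigenspaces are at most lines. If $\ell=2$, then $T'$ surjects onto $G/G^+$. So a $T'$-eigenvector in $I$ maps into the invariant line $\Stb/\phi$ of $I/\phi$, and hence lies in $\Stb$.
\end{proof}

\subsection{Induction from tori}
\begin{lemma}\label{lem:tori}\hfill
\begin{enumerate}
\item For an $\cO[T]$-lattice $Y$, we have $W(\Ind_T^GY)\cong Y\oplus\cR^{\rank Y}$.
\item Suppose that $\ell\mid p+1$. For an $\cO[T']$-lattice $Y$, we have
\[
W(\Ind_{T'}^GY)\cong\ker(\cR\otimes_\cO Y\to Y)
\]
in the principal block and in every regular block.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\Ind_T^BY\cong Y\oplus(\Ind_U^B\psi)^{\rank Y}$.

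For (2), it suffices to identify $e_\psi\cO[G]$, as an $\cR[T']$-module, with the kernel of $\cR[T']\to\cO[T']$. Indeed, this surjection splits over $\cO[T']$, so we may then tensor with $Y$. The kernel is generated by $x-t-t^{-1}$. By the character table, $\Ind_{T'}^G\theta$ is multiplicity free and contains every generic representation except the one attached to $\theta$. So the two modules agree over $F$. A torsion-free cyclic module is determined by its generic fiber, so it remains to prove that $e_\psi\cO[G]$ is cyclic.

By Nakayama's lemma, we must show that $W(\Ind_{T'}^G\bar\theta)$ is cyclic over $\F[x]$, in the given block, for every $\bar\theta:T'\to\F^\times$. In the principal block this follows from \eqref{eq:I} and Lemma~\ref{lem:I}. For a regular block, let $\theta$ be the Teichm\"uller lift of $\bar\theta$. By Mackey's formula, $\End_G(\Ind_{T'}^G\bar\theta)$ is the reduction of the commutative ring $\End_G(\Ind_{T'}^G\theta)$. As $W$ is an equivalence, our $\F[x]$-module has a commutative endomorphism ring. A finite $\F[x]$-module with this property is cyclic.
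\end{proof}

\subsection{Induction from the exceptional subgroup}
Now let $\ell\le3$, with the notation of Section~\ref{ss:small}. Let $H\subset G^+$ be a subgroup isomorphic to the alternating group $\mathfrak A_4$ if $\ell=2$, and to the symmetric group $\mathfrak S_3$ if $\ell=3$. Its subgroups of order $\ell$ are conjugate to $C$, and we arrange that $C\subset H$. Let $\lambda$ be a nontrivial linear character of $H$. Put
\[
X_1=\cO[G/H],\qquad X_\lambda=\Ind_H^G\lambda,\qquad X_C=\cO[G/C].
\]
For $\ell=2$, the two choices of $\lambda$ are conjugate under the normalizer $\mathfrak S_4$ of $H$ in $G$, so they give the same $X_\lambda$. Let $X_1^0$ and $X_C^0$ be the kernels of the natural maps from $X_1$ and $X_C$ onto $\cO[G/G^+]$.

\begin{proposition}\label{prop:table}
The eight rows of the table in Theorem~\ref{thm:table} are the values of $c$ on the principal parts of
\[
X_1,\quad\Omega X_1,\quad X_\lambda,\quad\Omega X_\lambda,\quad\Omega X_1^0,\quad X_C,\quad\Omega X_C,\quad\Omega X_C^0 .
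\]
\end{proposition}

Until the end of its proof, we replace all $G$-lattices by their principal parts. We write $Y\approx Y'$ if two $R$-lattices agree up to free summands. Write $R=\cO[x]/(f_0f_1f_2)$, where $f_0$ collects the roots $\zeta+\zeta^{-1}$ with $\zeta^2=1$, the factor $f_2$ collects those with $\zeta$ of order $|\Delta|$, and $f_1$ collects the rest. Since $\Lambda^-=(t-t^{-1})\bar R$, we have
\[
\bar R=R/(f_0f_1),\quad J\cong R/(f_2),\quad\Lambda^-\cong R/(f_1),\quad J'\cong R/(f_0f_2).
\]
Up to free summands, taking syzygies over $R$ interchanges $\bar R$ with $J$ and $\Lambda^-$ with $J'$. It also interchanges $\Lambda$ with $\Lambda'$, because these are the quotients of the monogenic ring $R[t]/(t^2-xt+1)$ by complementary polynomials in $t$.

\begin{lemma}\label{lem:perm}
Up to free summands, $W(X_C)$, $W(X_1)$, $W(X_\lambda)$ are respectively $\Lambda$, $\Lambda^-$, $\bar R$ if $\epsilon=1$, and $\Lambda'$, $J'$, $J$ if $\epsilon=-1$.
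\end{lemma}
\begin{proof}
The case of $X_C$ follows from Lemma~\ref{lem:tori}. Let $T_\epsilon$ be the torus containing $\Delta$. For a character $\theta$ of $\Delta$ with $\theta^2\ne1$, the character of the associated generic representation agrees with $\St+\epsilon\cdot1$ on $\ell$-regular elements. At a generator $z$ of $C$ it exceeds $\St+\epsilon\cdot1$ by $\epsilon(\theta(z)+\theta(z)^{-1}-2)$. Let $n_i$ be the rank of $W(X)$ at a root of $f_i$. (For $\ell=2$, the two roots of $f_0$ give the same rank because $H\subset G^+$.) Frobenius reciprocity gives
\begin{equation}\label{eq:ranks}
(n_1-n_0,\ n_2-n_0)=\begin{cases}(\epsilon,0)&\text{for }X_1,\\(0,-\epsilon)&\text{for }X_\lambda.\end{cases}
\end{equation}
If $f_1=1$, then $n_1$ is to be ignored, and $\Lambda^-=0$ and $J'=R$.

Suppose that $\ell=3$. Then $X_C=X_1\oplus X_\lambda$, while $\Lambda=\Lambda^-\oplus\bar R$ and $\Lambda'\approx J'\oplus J$. Nonzero cyclic $R$-modules are indecomposable, and \eqref{eq:ranks} leaves only one way to distribute these summands.

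Suppose that $\ell=2$, and let $V=\langle z,v\rangle\subset H$ be the Klein four-group. The element $v$ inverts $T_\epsilon$. We claim that if $Y$ is an $\F[T_\epsilon\langle v\rangle]$-module that is cyclic over $T_\epsilon$, then
\begin{equation}\label{eq:half}
\dim(1+v)Y\ge\tfrac12\dim Y-1,
\end{equation}
and that $\dim(1+v)Y=\frac12\dim Y$ if $Y^{T_\epsilon}=0$. Indeed, $v$ interchanges in pairs the generalized eigenspaces of $t$ with eigenvalue different from $1$. The remaining one has a basis $s^iy$ for $0\le i<d$, where $s=t-1$. If $vy\equiv(1+bs)y$ modulo $s^2$, then $(1+v)s^iy\equiv(b+i)s^{i+1}y$ modulo $s^{i+2}$. At least $d/2-1$ of the indices $i\le d-2$ have $b+i\ne0$, which proves the claim.

Consider $X=\cO[G/V]\cong X_1\oplus X_\lambda^2$. Its ranks are
\[
(n_0,n_1,n_2)=\tfrac14(p+3\epsilon,\ p+7\epsilon,\ p-5\epsilon).
\]
By \eqref{eq:I}, the module $W(X)$ has $\dim I^V$ generators. The lattice $P_p$ is the projective cover of $\phi$, since it maps onto $\phi$ and its endomorphism ring is local. Its multiplicity in $X$ is the dimension of the space of maps $\bar X\to\phi$ that factor through a projective. By Frobenius reciprocity, $W(X)$ therefore has at least $a=\dim(1+v)(1+z)\phi$ free summands.

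\emph{The case $\epsilon=1$.} By \eqref{eq:kirillov}, $\phi$ is free of rank one over $\F[T]$. Applying \eqref{eq:half} to $(1+z)\phi=\phi^z$ gives $a\ge(p-5)/4=n_2$ and $\dim\phi^V\le(p+3)/4$. Every element of $V$ has a fixed point on $\PP^1(\F_p)$, so a function that is $V$-invariant modulo constants is $V$-invariant. Its sum is zero, because all orbits of $V$ have even size. Thus $\Stb^V=\phi^V$, and Lemma~\ref{lem:I} gives $\dim I^V\le(p+7)/4=n_2+3$.

The number of free summands of a module is at most each of its ranks. So each of the three summands of $W(X)$ splits off a free module of rank equal to its own $n_2$. By \eqref{eq:ranks}, the complements have ranks $(0,1,0)$, $(1,1,0)$ and $(1,1,0)$. Together they need at most three generators, and the last two are nonzero and isomorphic. Hence all three are cyclic, and they are $\Lambda^-$, $\bar R$ and $\bar R$.

\emph{The case $\epsilon=-1$.} By Lemma~\ref{lem:I}, $I$ has dimension $p+1$ and is free of rank one over $\F[T']$. Applying \eqref{eq:half} to $I^z$ gives $\dim I^V\le(p+5)/4=n_2$. So each of the three summands of $W(X)$ has exactly as many generators as its own $n_2$. As a $T'$-module, $\phi$ is obtained from $\F[T']$ by shortening the unipotent part by two. Hence $(1+z)\phi$ has dimension $(p-3)/2$, and its unipotent part has dimension $|\Delta|/2-2$.

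If $|\Delta|\ge8$, then \eqref{eq:half} gives $a\ge(p-7)/4=n_1$. Each summand thus splits off a free module of rank equal to its own $n_1$, which is one less than its number of generators. The complements are cyclic, of ranks $(1,0,1)$ for $X_1$ and $(0,0,1)$ for $X_\lambda$, so they are $J'$ and $J$. If $|\Delta|=4$, then $a=(p-3)/4=n_0$. The same reasoning shows that $W(X_1)$ is free and $W(X_\lambda)\approx J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:table}]
The coefficient of $[A]$ subtracted in \eqref{eq:c} is $\rank X^G$, and $c(X)$ has rank zero at $x=2$. So it is enough to know $\rank X^G$, and $W(X)$ up to free summands. Lemma~\ref{lem:perm} thus settles $X_1$, $X_\lambda$ and $X_C$.

Suppose that $X$ has no $G^+$-coinvariants. A surjection $R^m\to W(X)$ corresponds to a map $P_p^m\to X$, which is surjective because $W$ kills its cokernel. Its kernel $\Omega X$ has no $G$-invariants, and $W(\Omega X)$ is a syzygy of $W(X)$ over $R$. This applies to $X_\lambda$, since $\lambda$ is nontrivial modulo $\varpi$. It also applies to $X_1^0$ and $X_C^0$. Indeed, these are $\mathfrak aX_1$ and $\mathfrak aX_C$ for the augmentation ideal $\mathfrak a\subset\cO[G^+]$, and $\mathfrak a^2=\mathfrak a$. We obtain the rows for $\Omega X_\lambda$, $\Omega X_1^0$ and $\Omega X_C^0$.

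We may take $\Omega X_C$ to be induced from $\ker(\cO[T_\epsilon]\to\cO[T_\epsilon/C])$; it then has no $G$-invariants. The principal part of this kernel is $(R/f_2)[t]/(t^2-xt+1)\cong J^2$. Lemma~\ref{lem:tori} gives the row for $\Omega X_C$. If $\ell=3$, subtraction gives the row for $\Omega X_1$, since then $A^\flat\cong R\oplus J$ and $\Lambda/\Lambda^-\cong\bar R$.

It remains to treat $\Omega X_1$ for $\ell=2$. Call a surjection $Y'\to Y$ of $R$-lattices an \emph{approximation} if $Y'$ is a summand of a sum of copies of $A$ and $R$, and every map $A\to Y$ lifts to $Y'$. Two approximations of $Y$ factor through each other. By the proof of Schanuel's lemma, the class $[Y']-[\ker(Y'\to Y)]$ therefore depends only on $Y$.

We claim that $W(P)\to W(X_1)$ is an approximation for every surjection $P\to X_1$ with $P$ projective. By Theorem~\ref{thm:projective}, it suffices to show that every map $A\to W(X_1)$ comes from a map $P_1\to X_1$. Let $X'=X_1/X_1^{G^+}$. All constituents of $X'\otimes F$ are generic, so the given map comes from a map $P_1\to X'\otimes F$. Its image in $X'\otimes F/\cO$ is killed by $W$, and so is fixed by $G^+$. But $(X'\otimes F/\cO)^{G^+}=0$, because $X_1$ is a summand of a permutation lattice and $H^1(G^+,F/\cO)=0$. So the map lands in $X'$, and it lifts to $X_1$. This proves the claim.

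Since $\rank X_1^G=1$, it follows that $c(\Omega X_1)$ is, up to a multiple of $[R]$, the class of the kernel of any approximation $A\oplus R^m\to W(X_1)$. Free summands of $W(X_1)$ can be ignored.

If $\epsilon=1$, consider $\partial:A\to\Lambda^-$ given by $t^i\mapsto t^i-t^{-i}$. An $R$-linear map $A\to\Lambda^-$ is determined by the images $b\,\partial t$ and $b'\partial t$ of $1$ and $t$, where $b,b'\in R$. It equals $y\mapsto\partial((b'-bt^{-1})y)$. So $\partial$ is an approximation, and its kernel is $A^\flat$.

If $\epsilon=-1$, then $A=\cO[t]/(t^2-1)$. It contains $R_0=R/(f_0)=\cO[2t]$, with conductor $2A=(2,x)R_0$. A map from $A$ to $Y=R/(f_0f_2)$ lands in $f_2Y\cong R_0$, so it is multiplication by an element of the conductor. Hence
\[
A\oplus R\to Y,\qquad(y,b)\mapsto(2y)f_2+b,
\]
is an approximation. Since $f_0\in(2,x)$, its kernel is isomorphic to $f_2(2,x)R\cong(2,x)\bar R$. The map $t^i\mapsto t^i+t^{-i}$ identifies $\Lambda/\Lambda^-$ with this ideal.
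\end{proof}

\begin{lemma}\label{lem:regular}
Consider a regular block attached to a character of $T_\epsilon$. Let $Y=\Lambda$ if $\epsilon=1$, and $Y=\ker(\cO[\Delta]\to\Lambda)$ if $\epsilon=-1$. In this block, and up to free $\cO[\Delta]$-modules, $W(X_C)$ is $Y^2$, while $W(X_1)$ and $W(X_\lambda)$ are $Y$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:tori}. Since the defect group is cyclic, a nonprojective indecomposable summand of $X_1$ or $X_\lambda$ in the block has vertex $C$ and trivial source. It is thus a summand of $X_C$. So $W(X_1)$ and $W(X_\lambda)$ are sums of free modules and copies of $Y$. As in \eqref{eq:ranks}, the ranks at faithful and nonfaithful characters of $\Delta$ differ by one, so $Y$ occurs once.
\end{proof}

\section{The nonprojective part of the space of modular forms}\label{sec:forms}
From now on $G=\prod_{p\mid Q}\PGL_2(\F_p)$ and $G^+=\prod_{p\mid Q}\PSL_2(\F_p)$. We use geometric modular forms, as in \cite{KM} and \cite[Section 4]{LPW}. Let $Z$ be the center of $\GL_2(\Z/Q\Z)$, and put
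\[
M=M_k(\Gamma\cap\Gamma(Q),\cO)^Z,\qquad S=S_k(\Gamma\cap\Gamma(Q),\cO)^Z.
\]
In this section we describe these $G$-lattices up to projective summands.

\subsection{The tame case}
Let $\cX$ be the curve $X(\Gamma\cap\Gamma(Q))/Z$ over $\cO$. Its components are indexed by $G/G^+$, and the stabilizers of its cusps have order prime to $\ell$. Restriction to the cusps gives a Hecke-equivariant exact sequence
\begin{equation}\label{eq:cusps}
0\to S\to M\to P_\infty\to\Pi\to0
\end{equation}
in which $P_\infty$ is projective. Here $\Pi=0$ if $k>2$. If $k=2$, the middle map takes residues, $P_\infty=\cO[\mathrm{cusps}]$, and $\Pi=\cO[G/G^+]$. The operator $T_q$ acts on $\Pi$ by $q+1$ times the class of $q$ in $G/G^+$. So the principal part of $\Pi$ is supported at $\rhobar=1\oplus\omega$.

\begin{lemma}\label{lem:tame}
If $e=0$, then $M$ is projective.
\end{lemma}
\begin{proof}
For $\ell\ge5$, and for $\ell=3$ and $\Gamma=\Gamma_1(N)$ with $N\ge4$, this follows from Serre's theorem \cite[Theorem 4.3]{LPW} by taking $Z$-invariants. The proof of that theorem needs only that the stabilizers on the special fiber have order prime to $\ell$. This also holds for $\ell=2$ and $\Gamma=\Gamma_1(N)$ with $N\ge3$: an automorphism of even order of an elliptic curve has $-1$ as a power, so it fixes no point of order $N$. The remaining case is included in the proof of Proposition~\ref{prop:stable}.
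\end{proof}

\subsection{Supersingular points}
For the rest of this section, $\ell\le3$, $\Gamma=\Gamma_0(N)$, and $k$ is even. The noncuspidal points of $\cX$ classify triples $(\cE,\cN,\varphi)$, where $\cN\subset\cE$ is cyclic of order $N$ and $\varphi$ is a basis of $\cE[Q]$ up to scalars. An automorphism $\alpha\ne\pm1$ of $\cE$ generates a maximal quadratic order, so it is not scalar on $\cE[p]$. Every triple therefore has automorphism group $\{\pm1\}$. It follows that the completed local rings of $\cX$ at these points are universal deformation rings, and that the stabilizer of a point in $G$ is $\Aut(\cE,\cN)/\{\pm1\}$. The square $\uo^2$ of the Hodge bundle descends to $\cX$ as the sheaf of differentials with simple poles at the cusps, and $M=H^0(\cX,\uo^k)$.

In characteristic $\ell$ there is a unique supersingular curve $\cE_0$, and it is the only curve with automorphisms other than $\pm1$. The group $H=\Aut(\cE_0)/\{\pm1\}$ is $\mathfrak A_4$ for $\ell=2$ and $\mathfrak S_3$ for $\ell=3$. A basis of $\cE_0[Q]$ embeds $H$ in $G^+$, and even in each of its factors. Let $C\subset H$ have order $\ell$. Let $\Sigma\subset\cX(\F)$ be the set of supersingular points. Let $D_k$ be the $H$-module of sections of $\uo^k$ on the universal deformation space of $\cE_0$. The sum $\hat M$ of the completed stalks of $\uo^k$ along $\Sigma$ is then
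\begin{equation}\label{eq:Mhat}
\hat M\cong\bigoplus_{\cN}\Ind_{H_\cN}^GD_k,
\end{equation}
where $\cN$ runs over the $H$-orbits of cyclic subgroups of $\cE_0$ of order $N$, and $H_\cN$ is the stabilizer.

\begin{lemma}\label{lem:local}
For every $n\ge1$, the map $M/\varpi^n\to\hat M/\varpi^n$ is injective, and its cokernel is projective over $(\cO/\varpi^n)[G]$. The same holds for one component of $\cX$ and the group $G^+$, and then also for $k=0$ if the genus is zero.
\end{lemma}
\begin{proof}
In each case $H^1(\cX_\F,\uo^k)=0$. The curve $\cX^\circ=\cX_\F\setminus\Sigma$ is affine, and an $\ell$-Sylow subgroup of $G$ acts freely on it. So some function on $\cX^\circ$ has trace $1$ for this subgroup. By Higman's criterion, every module over the coordinate ring of $\cX^\circ$ with a compatible $G$-action is projective over $\F[G]$.

This applies to $H^0(\cX^\circ,\uo^k)$ and to the larger module of sections on the punctured formal neighborhood of $\Sigma$. Their quotient is then projective as well. By the vanishing of $H^1$, this quotient is the cokernel of the injection $\bar M\to\hat M/\varpi$. For general $n$, the cokernel is flat over $\cO/\varpi^n$ with projective reduction, so it is projective.
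\end{proof}

\begin{proposition}\label{prop:stable}
Suppose that $e>0$. Put $(H',h)=(H,1)$ if $N=1$ and $(H',h)=(C,e/2)$ if $N>1$. Write $k=2\ell j+2i$ with $0\le i<\ell$. There is a character $\lambda$ of $H$ of order $6/\ell$ such that
\[
M\sim\begin{cases}\Omega^i(\Ind_{H'}^G\lambda^j)^{h}&\text{if }i\le1,\\0&\text{if }i=2.\end{cases}
\]
If $k>2$, then $S\sim M$. If $k=2$, then in the principal block
\[
S\sim\Omega(X^0\oplus X^{h-1}),\quad\text{where }X=\cO[G/H'],\quad X^0=\ker(X\to\cO[G/G^+]).
\]
\end{proposition}
\begin{proof}
We first compute $D_k$. The discriminant is an invariant generator of $D_{12}$. By Hensel's lemma it has a $(6/\ell)$th root in $D_{2\ell}$, on which $H$ acts by a character $\lambda$. The group $\Aut(\cE_0)$ acts on the cotangent space of $\cE_0$ by a character of order $3$ if $\ell=2$, and of order $4$ if $\ell=3$. So $\lambda$ has order $6/\ell$, and $D_k\cong\lambda^j\otimes D_{2i}$.

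Apply Lemma~\ref{lem:local} to a component of the modular curve of full level $3$ if $\ell=2$, or of full level $2$ if $\ell=3$. This is a projective line with an action of $H$ and a single supersingular point. Its forms of weight $0$ are the constants. Its forms of weight $2$ are identified by their residues with the cuspidal divisors of degree zero, that is, with $\Omega\cO$. For $\ell=3$, the bundle $\uo^4$ has degree two, and restriction to the three cusps identifies its sections with a projective lattice. Hence, modulo $\varpi^n$ and up to projective summands, $D_k$ is $\Omega^i\lambda^j$ for $i\le1$ and is zero for $i=2$.

Next we examine \eqref{eq:Mhat}. The terms with $\ell\nmid|H_\cN|$ are projective modulo $\varpi^n$. Suppose that $N>1$. A subgroup of $H$ that properly contains $C$ contains the Klein four-group or equals $\mathfrak S_3$. Its preimage in $\Aut(\cE_0)$ acts irreducibly on $\cE_0[q]$ for every prime $q\ne\ell$. So the remaining $H_\cN$ are conjugate to $C$. A lift $\alpha$ of a generator of $C$ generates a copy of $\cO_K$, and $\cE_0[N]\cong\cO_K/N$. Hence $C$ fixes exactly $e$ subgroups $\cN$. Since $C$ has index two in its normalizer in $H$, these lie in $e/2$ orbits.

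Let $Y$ be the lattice proposed for $M$, with $Y=0$ if $e=0$. We have shown that $M/\varpi^n$ and $Y/\varpi^n$ become isomorphic after adding projective modules. By the Krull--Schmidt--Azumaya theorem, these may be taken finitely generated, and then they lift to projective lattices. Maranda's theorem \cite[Theorem 30.14]{CR} says that, for $n$ large in terms of $G$ and $\cO$, lattices that are isomorphic modulo $\varpi^n$ are isomorphic. So $M\sim Y$. For $k>2$, the sequence \eqref{eq:cusps} gives $S\sim M$.

Finally, let $k=2$ and pass to the principal block, in which $\Pi$ is a local ring. By \eqref{eq:cusps}, $S$ is the kernel of a surjection $M\to\Omega\Pi$. In the stable category this map is $\Omega\delta$ for some $\delta:X^h\to\Pi$. The components of $\delta$ are multiples of the natural map by elements $u_1,\dots,u_h\in\Pi$.

We claim that some $u_\nu$ is a unit. If not, the composite of $\delta$ with $\Pi\to\F$ is zero. Then the residue map from $\bar M$ to the module $\F[\mathrm{cusps}]^0$ of divisors of total degree zero factors through a projective module. Projective modules are injective, so it extends to a $G$-map
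\[
H^0(\cX_\F,\uo^2(\Sigma))\to\F[\mathrm{cusps}]^0 .
\]
Subtract from this extension the actual residues at the cusps. The result factors through $H^0(\cX_\F,\uo^2(\Sigma))/\bar M\cong\F[\Sigma]$. By the residue theorem, we obtain a $G$-map $\F[\Sigma]\to\F[\mathrm{cusps}]$ that preserves degrees. This is impossible, because $C$ fixes a point of $\Sigma$ and acts freely on the cusps.

So $\delta$ is surjective, and $S\sim\Omega\ker\delta$. If $h=1$, then $\ker\delta=X^0$. If $h>1$, then $H'=C$, whose centralizer in $G$ surjects onto $G/G^+$. Multiplication by any element of $\Pi$ therefore lifts to an endomorphism of $X$. After an automorphism of $X^h$, all but one of the $u_\nu$ vanish, and so $\ker\delta\cong X^0\oplus X^{h-1}$.
\end{proof}

\section{Hecke operators and the exceptional maximal ideals}\label{sec:hecke}
We return to arbitrary $\ell$ and $\Gamma$. The Hecke operators away from $Q$ commute with $G$. In this section we relate $W(M)$ to forms of level $\Gamma_0(Q^2)$, and we find the maximal ideals at which $M$ can fail to be projective.

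\begin{lemma}\label{lem:dictionary}
Let $X=M$ or $S$, according as $\cM=M_k$ or $S_k$. Then $W(X_{\m'})\cong\cM(Q^2)_\m$. For each $p\mid Q$, the element $x$ acts on an eigenform $f$ by the trace of $\rho_f$ on a fixed generator of tame inertia at $p$. The minimal types of the principal block are indexed by the divisors $d\mid Q$, with $E_\tau=E_d$ and $r_\tau(X_{\m'})=r_d$.
\end{lemma}
\begin{proof}
By \eqref{eq:kirillov}, summation over the diagonal torus identifies $W(X)$ with the torus-invariant vectors that are killed by averaging over $U$ at each $p$. As in \cite[Section 5.2]{LPW}, the isomorphism of moduli problems underlying $f(z)\mapsto f(Qz)$ identifies the torus invariants with $\cM(Q^2)$. Averaging at $p$ retains exactly the Fourier coefficients of index divisible by $p$, so it has the same kernel as $U_p$.

The second assertion is a statement in characteristic zero. It follows from local--global compatibility \cite{Car86} for cuspforms and from a direct computation for Eisenstein series; see \cite[Sections 6 and 9]{LPW}.

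For the last assertion, let the type indexed by $d'$ have $\pi_\tau$ equal to $\St$ at $p\mid d'$ and to $1+\St$ at the other primes. Its contribution to $\rank\cM(d)_{\m'}$ is $\sigma_0(d/d')$ if $d'\mid d$, and zero otherwise. The other types contribute nothing. This is \eqref{eq:rd}.
\end{proof}

In particular, $W(X_{\m'})$ is a module over a single local factor of $\cR_G$, which is determined by the restrictions of $\rhobar$ to inertia.

\begin{proposition}\label{prop:support}
If $M_{\m'}$ is not projective, then $e>0$ and $\rhobar$ is the semisimplification of $\Ind_K^\Q\xi$ for a character $\xi$ of the ring class group
\[
\mathcal C=(\cO_K/Q)^\times/(\Z/Q)^\times\cO_K^\times .
\]
\end{proposition}
\begin{proof}
We have $e>0$ by Lemma~\ref{lem:tame}. By Proposition~\ref{prop:stable}, a nonprojective indecomposable summand of $M_{\m'}$ is, up to $\Omega$, a summand of a permutation lattice. Its reduction is therefore not free over a subgroup $\langle g\rangle$ of order $\ell$ in its vertex. So there is a nonzero class $f$, killed by $\m'$, in the Tate cohomology group
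\[
\hat H^0(\langle g\rangle,\bar M)=\hat H^0(\langle g\rangle,\hat M/\varpi)=\bigoplus_{y\in\Sigma^g}\hat H^0(\langle g\rangle,D_k/\varpi).
\]
The first equality is Lemma~\ref{lem:local}. Each term on the right is a line, by the computation of $D_k$.

Choose $y=(\cE_0,\cN,\varphi)$ at which $f$ is nonzero. Let $\alpha\in\Aut(\cE_0,\cN)$ induce $g$, and identify $\Z[\alpha]$ with $\cO_K$. For $a\in(\cO_K/Q)^\times$, the point $(\cE_0,\cN,a\varphi)$ is again fixed by $g$, through the same $\alpha$. The values of $f$ at these points define a nonzero function $\Phi_f$ on $\mathcal C$, with values in the line $\hat H^0(\langle g\rangle,D_k/\varpi)$.

For $q\nmid NQ\ell$, the value of $T_qf$ at such a point is $q^{-1}$ times a sum over the $q$-isogenies from $\cE_0$. The automorphism $\alpha$ permutes the terms. A free orbit contributes a norm, which vanishes in Tate cohomology, so only the $\cO_K$-stable kernels matter. There are none if $q$ is inert in $K$. If $q=\beta\bar\beta$ splits, then $q\equiv1\pmod\ell$, and the two isogenies are the endomorphisms $\beta$ and $\bar\beta$. They preserve $\cN$. By Serre--Tate theory they act on $D_k$ through $(\cO_K\otimes\Z_\ell)^\times/\{\pm1\}$. This is a pro-$\ell$ group, so it acts trivially on our line. Therefore
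\[
\Phi_{T_qf}(a)=\begin{cases}\Phi_f(\beta a)+\Phi_f(\bar\beta a)&\text{if }q=\beta\bar\beta,\\0&\text{if }q\text{ is inert.}\end{cases}
\]
Every system of eigenvalues of these operators on functions on $\mathcal C$ is the system of traces of some $\Ind_K^\Q\xi$. The determinants also agree, since $q^{k-1}\equiv\chi_K(q)\pmod\ell$. The Brauer--Nesbitt theorem concludes the proof.
\end{proof}

\section{The module structure}\label{sec:main}
We now combine the preceding sections. Let $X=M$ or $S$, as in Lemma~\ref{lem:dictionary}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace all lattices by their principal parts. By Lemma~\ref{lem:dictionary}, the formula holds with $c=c(X_{\m'})$.

The group $\mathcal C$ is generated by its inertia subgroups at the primes dividing $Q$. So $\Ind_K^\Q\xi$ is unipotent on inertia at all of them only if $\xi=1$, in which case its semisimplification is $1\oplus\omega$. Hence, if $\rhobar\not\cong1\oplus\omega$, then $M_{\m'}$ is projective by Proposition~\ref{prop:support}, and so is $S_{\m'}$ by \eqref{eq:cusps}. Theorem~\ref{thm:projective} gives (1). Part (2) follows in the same way from Lemma~\ref{lem:tame}.

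Now let $\rhobar\cong1\oplus\omega$, and let $\n'\neq\m'$ be another maximal ideal. If its Galois representation is unipotent on inertia at all $p\mid Q$, then $c(X_{\n'})=0$ by (1). If not, then $W(X_{\n'})=0$ by Lemma~\ref{lem:dictionary}, and $\cM(Q)_{\n'}=0$, so again $c(X_{\n'})=0$. Therefore $c(X_{\m'})=c(X)$. Together with Proposition~\ref{prop:stable} and Theorem~\ref{thm:projective}, this proves (4).

In the situation of (3), the sequence \eqref{eq:cusps} gives $S\sim\Omega^2\Pi$. For a single prime $p$, the kernel of $P_1\to\Pi$ is $\mathfrak aP_1$, in the notation of the proof of Proposition~\ref{prop:table}. It has no $G^+$-coinvariants, and its Whittaker module is $A_p$. So the surjection $(1,t):R_p^2\to A_p$ gives a presentation $P_p^2\to P_1\to\Pi\to0$. For general $Q$, the tensor product of these presentations gives
\[
0\to\Omega^2\Pi\to\bigoplus_{p\mid Q}P_p^2\to P_1\to\Pi\to0,
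\]
where $P_d$ now denotes the projective of the type indexed by $d$. Apply $W$, and note that the coefficient of this type in $\Pi\otimes F$ is $\mu(d)$. This yields the stated formula. For $Q=p$, the kernel of $R_p^2\to A_p$ is $A'_p$ by \eqref{eq:quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
By Theorem~\ref{thm:main}(4), we must evaluate $c$ on the lattices of Proposition~\ref{prop:stable}. The character $\lambda^j$ is trivial on $C$, and it is trivial on $H$ exactly when $12\mid2\ell j$. So the values are those of Proposition~\ref{prop:table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramified}]
By Lemma~\ref{lem:dictionary}, we may work in the regular block attached to $\xi_p$. There $W$ is an equivalence onto $\cO[\Delta]$-modules, so projective lattices give free modules. Since $\Pi$ has no component in this block, $S_{\m'}\sim M_{\m'}$.

By Proposition~\ref{prop:support}, we may assume that $e>0$ and $\rhobar\cong\Ind_K^\Q\xi$. The group $\mathcal C$ is a quotient of $T_\epsilon$, so the block determines $\{\xi,\xi^{-1}\}$. Hence $\m'$ carries the entire nonprojective part of $M$ in the block. The theorem follows from Proposition~\ref{prop:stable} and Lemma~\ref{lem:regular}, because $\Omega$ interchanges $\Lambda$ and $\ker(\cO[\Delta]\to\Lambda)$.
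\end{proof}

\section{Counting newforms and Eisenstein congruences}\label{sec:count}
We first count the cuspforms with prescribed inertial types. For each $p\mid Q$, let $\theta_p$ be a character of $\ell$-power order of $T$ or of $T'$, with $\theta_p^2\ne1$. Put $\epsilon_p=1$ or $-1$ accordingly. Let $n(\theta)$ be the dimension of the part of $S_k(Q^2)_\m\otimes F$ spanned by eigenforms of inertial type $\theta_p\oplus\theta_p^{-1}$ at every $p\mid Q$.

Put $\kappa=0$ unless $e>0$, $k\equiv2i\pmod{2\ell}$ with $i\in\{0,1\}$, and $\epsilon_p=\chi_K(p)$ for all $p\mid Q$. In that case let $z_p$ have order $\ell$ in the torus at $p$, and put
\[
\kappa=\frac{(-1)^ie}{6-\ell}\Big(\prod_{p\mid Q}\big(\theta_p(z_p)+\theta_p(z_p)^{-1}\big)-\sigma_0(Q)\Big).
\]

\begin{corollary}\label{cor:count}
In the setting of Theorem~\ref{thm:main} with $\cM=S_k$,
\[
n(\theta)=\sum_{d\mid Q}r_d\prod_{p\mid Q/d}(1+\epsilon_p)+
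\begin{cases}(\kappa-\delta_{k,2})\prod_{p\mid Q}\epsilon_p&\text{if }\rhobar\cong1\oplus\omega,\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{proof}
The rank of $E_d$ at $\theta$ is $\prod_{p\mid Q/d}(1+\epsilon_p)$. So the rank of $c(X)$ at $\theta$ is the inner product of $X\otimes F$ with
\[
\nu=\sigma_\theta-\bigotimes_{p\mid Q}(\St+\epsilon_p\cdot1),
\]
where $\sigma_\theta$ is the generic representation attached to $\theta$. The character $\nu$ vanishes on $\ell$-regular elements. Thus projective lattices contribute zero, and $\Omega$ changes the sign. In Proposition~\ref{prop:stable}, $h$ times the proportion of elements of order $\ell$ in $H'$ is $e/(6-\ell)$. Frobenius reciprocity gives $\langle M,\nu\rangle=\kappa\prod\epsilon_p$. Finally, \eqref{eq:cusps} gives $\langle S,\nu\rangle=\langle M,\nu\rangle+\langle\Pi,\nu\rangle$, and $\langle\Pi,\nu\rangle=-\delta_{k,2}\prod\epsilon_p$.
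\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eis}]
There are no forms of weight two and level one, so $r_1=0$. Part (1) is then the fifth row of the table.

Let $\epsilon=-1$. Then $\ell$ does not divide the numerator of $(p-1)/12$, so Mazur's results \cite[Propositions II.9.7 and II.14.1]{Mazur} give $S_2(p)_{\m'}=0$. Hence $r_p=0$ for $S_2$ and $r_p=1$ for $M_2$. The table gives
\[
S_2(p^2)_\m\cong\Lambda^-,\qquad Y:=M_2(p^2)_\m\cong\Lambda/\Lambda^-.
\]
The $\cO$-dual of $Y$ is $\Lambda^+$, which is an order in $\bar R\otimes F$. So $\End_R(Y)=\Lambda^+$, and this commutative ring contains $\T_\m$. Forms killed by $U_p$ have constant term zero, so $q$-expansions identify $Y$ with the $\cO$-dual of $\T_\m$. Therefore $\Lambda^+\subset\End_{\T_\m}(Y)=\T_\m$, and $\T_\m=\Lambda^+$.

Suppose that $\ell=2$ and $p\equiv7\pmod8$, so that $|\Delta/C|\ge4$. Then $Y$ surjects onto $\cO[t]/(t^2-1)$, on which $\Lambda^+$ acts through $\cO[2t]$. This quotient is not cyclic over $\cO[2t]$. So the dual of $\T_\m$ is not cyclic, and $\T_\m$ is not Gorenstein.
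\end{proof}

\end{document}
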